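\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}

\title{On the thickness of the complete graphs in closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The thickness of a graph in a closed surface $S$ is the least number of $S$-embeddable subgraphs whose union is the graph. For the complete graphs, it was determined in the 1960s and 1970s when $S$ is the sphere, projective plane, torus, or double torus. We determine it in every closed surface for all but finitely many complete graphs. If $S$ has Euler characteristic $\chi<0$, then $K_n$ has thickness $\lceil (n+\chi)/6\rceil$ once $n$ exceeds a quadratic function of $\chi$. In the Klein bottle, it has thickness $\lceil (n-1)/6\rceil$ for all $n\geq 38$. As a consequence, we solve Jackson and Ringel's generalized Earth--Moon problem for every surface other than the sphere when the number of copies of the surface is sufficiently large.
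\end{abstract}

\section{Introduction}

A graph that does not embed in a closed surface $S$ can still be distributed over several copies of it. The \emph{$S$-thickness} $\theta_S(G)$ is the smallest $t$ such that $G$ is the union of $t$ subgraphs, called \emph{layers}, that each embed in $S$. Write $S_g$ for the orientable surface of genus $g$, $N_k$ for the sphere with $k$ crosscaps, and $\chi(S)$ for the Euler characteristic. In the sphere,
\[
\theta_{S_0}(K_n)=\left\lfloor \frac{n+7}{6}\right\rfloor \quad\text{for } n\geq 3,\ n\neq 9,10,
\]
by work of Beineke and Harary \cite{BH}, Alekseev and Gon\v{c}akov \cite{AG}, and Vasak \cite{Vasak}. In 1969, Beineke \cite{Beineke} gave the formulas
\[
\theta_{N_1}(K_n)=\left\lceil \frac{n}{6}\right\rceil,\qquad
\theta_{S_1}(K_n)=\left\lceil \frac{n-1}{6}\right\rceil,\qquad
\theta_{S_2}(K_n)=\left\lceil \frac{n-2}{6}\right\rceil
\]
for $n\geq 3$, the second of which is also due to Ringel \cite{Ringel-Torus}. All four formulas agree with the lower bound that comes from Euler's formula. We show that this bound is eventually exact in every surface.

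\begin{theorem}\label{thm-main}
Let $S$ be a closed surface, orientable or not, with $\chi(S)=-s<0$. If $t\geq 50(s+6)^2$, then $K_{6t+s}$ is the union of $t$ graphs embeddable in $S$. Consequently,
\[
\theta_S(K_n)=\left\lceil \frac{n-s}{6}\right\rceil \quad\text{for all } n\geq 301(s+6)^2.
\]
\end{theorem}

\begin{theorem}\label{thm-klein}
If $t\geq 7$, then $K_{6t+1}$ is the union of $t$ graphs embeddable in the Klein bottle $N_2$. Consequently,
\[
\theta_{N_2}(K_n)=\left\lceil \frac{n-1}{6}\right\rceil \quad\text{for all } n\geq 38.
\]
\end{theorem}

Thickness is closely tied to map coloring. Ringel's \emph{Earth--Moon problem} \cite{Ringel-1959} asks for the largest chromatic number of a union of two planar graphs. Jackson and Ringel \cite{JR} considered the same question for $t$ copies of another surface $S$. Heawood's argument shows that
\[
H_t(S):=\left\lfloor \frac{6t+1+\sqrt{(6t+1)^2-24t\,\chi(S)}}{2}\right\rfloor
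\]
colors suffice, and the \emph{generalized Earth--Moon problem} is to decide whether that many are needed. Our decompositions answer this for every fixed surface when $t$ is large.

\begin{corollary}\label{cor-color}
Let $S$ be a closed surface other than the sphere. For all sufficiently large $t$, the largest chromatic number of a graph of $S$-thickness at most $t$ is exactly $H_t(S)$. This number is $6t-\chi(S)$ when $\chi(S)<0$ and $t\geq 50(6-\chi(S))^2$, and it is $6t+1$ for the Klein bottle when $t\geq 7$.
\end{corollary}

The threshold in Theorem \ref{thm-main} has the right order of magnitude, since the first statement of the theorem is false when $6t<s(s-1)$. We have not tried to optimize the constant.

\section{Euler's formula and the lower bound}\label{sec-lower}

We refer to Mohar and Thomassen \cite{MT} for the basic theory of graphs in surfaces. We describe an embedding by listing the boundary walks $[v_1,v_2,\dotsc]$ of its faces. Two consecutive edges of such a walk form a \emph{corner} at their common vertex. A list of closed walks in a connected graph describes a cellular embedding in a closed surface if every edge is traversed twice and, at each vertex, the corners link the incident edges into a single cycle. That cycle is the \emph{rotation} at the vertex. The surface is orientable if and only if the walks can be directed so that each edge is traversed once in each direction.

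To \emph{place} a new vertex in a face is to draw it there and join it to all the vertices of that face. To \emph{flip} an edge lying between two triangles is to replace it with the other diagonal of their union.

By Euler's formula, a simple graph on $n\geq 3$ vertices that embeds in $S$ has at most $3(n-\chi(S))$ edges. Thus $\theta_S(K_n)\leq t$ implies
\begin{equation}\label{eq-euler}
n(n-1)\leq 6t\,(n-\chi(S)),
\end{equation}
and $H_t(S)$ is the largest integer $n$ satisfying (\ref{eq-euler}). We need the following case of Heawood's argument.

\begin{proposition}\label{prop-upper}
Suppose $\chi(S)\leq 0$, and let $s=\max\{1,-\chi(S)\}$. Every union of $t$ graphs embeddable in $S$ is $(6t+s)$-colorable. Moreover, $H_t(S)\leq 6t+s$.
\end{proposition}
\begin{proof}
If $n>6t+s$, then $6t(n-\chi(S))\leq 6tn+6ts<n(6t+s)$. Hence no such $n$ satisfies (\ref{eq-euler}). The same inequality shows that every subgraph of the union with more than $6t+s$ vertices has average degree less than $6t+s$. Every subgraph therefore has a vertex of degree less than $6t+s$, and the union can be colored greedily.
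\end{proof}

In particular, $K_{6t+s+1}$ is not the union of $t$ graphs embeddable in $S$. Applying this with $t-1$ in place of $t$ gives $\theta_S(K_n)\geq\lceil (n-s)/6\rceil$ in the ranges of Theorems \ref{thm-main} and \ref{thm-klein}. So the formulas in those theorems, and the last sentence of Corollary \ref{cor-color}, follow once $K_{6t+s}$ has been covered with $t$ layers. The rest of the paper constructs these layers.

When $\chi(S)=-s<0$ and $n=6t+s$, inequality (\ref{eq-euler}) reduces to $s(s-1)\leq 6t$, which is the restriction mentioned in the introduction. The difference $3t(n+s)-\binom{n}{2}$ is at most $3t$, so on average a layer can fall short of a triangulation by at most three edges. In the Klein bottle, every layer must be a triangulation.

\section{Related work}

For a survey of thickness, see Mutzel, Odenthal, and Scharbrodt \cite{MOS}. Beineke's results \cite{Beineke} are the closest to ours. His formula for the projective plane also gives the Klein bottle thickness of $K_n$ when $n\not\equiv 1\pmod 6$, and the toroidal formula carries over to $N_3$ for large $n$. We are not aware of an earlier formula valid for all large $n$ in any other surface not listed in the introduction.

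Most later work fixes the number of layers and lets the surface vary. For $t=1$, the problem is solved by the Map Color Theorem \cite{Ringel-MCT}. For $t=2$, decompositions of complete graphs were studied by Anderson and White \cite{AW}, Cabaniss and Jackson \cite{CJ}, and Sun \cite{Sun-Bigenus}, who solved the two-layer coloring problem for infinitely many orientable surfaces. Sulanke \cite{Sulanke} enumerated by computer the decompositions of $K_{13}$ into two graphs embeddable in the torus or the Klein bottle.

Our starting layers follow the pattern of Beineke and Harary \cite{BH} and Beineke \cite{Beineke}, in which six zigzag paths of Walecki type are stacked into six triangles. We claim no novelty for Sections \ref{sec-layers} and \ref{sec-block}, but we prove the version that we need. Adding a crosscap next to a vertex is a standard device. Sun \cite{Sun-Kainen} uses it, as we do in Section \ref{sec-klein}, to add three edges to a triangulation, and also uses sequences of flips to relocate edges. The main step here is Lemma \ref{lem-reverse}, which spends one handle to give two new vertices six neighbors each, and which can be applied many times in the same layer.

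\section{Layers of $K_{6t}$}

\subsection{The decomposition}\label{sec-layers}

Let $t\geq 7$. We take the vertex set of $K_{6t}$ to be $\Z_3\times\Z_t\times\Z_2$, and we call the three coordinates of a vertex its \emph{class}, \emph{position}, and \emph{sheet}. Layers are indexed by the integers $j=0,1,\dotsc,t-1$.

Let $(\pi_0,\pi_1,\dotsc,\pi_{t-1})=(0,1,-1,2,-2,\dotsc)$, so that $\pi_{2d-1}=d$ and $\pi_{2d}=-d$. These numbers are distinct modulo $t$, and $\pi_r-\pi_{r-1}=\pm r$. For $1\leq r\leq t-1$, define $\sigma_j(r)\in\Z_2$ as follows:
\begin{itemize}
\item $\sigma_j(1)=\sigma_j(2)=1$, and $\sigma_j(r)=0$ for $3\leq r<t/2$.
\item $\sigma_j(r)=1+\sigma_j(t-r)$ for $r>t/2$.
\item If $t$ is even, then $\sigma_j(t/2)$ is $0$ for $j<t/2$ and $1$ for $j\geq t/2$.
\end{itemize}
For $i\in\Z_3$ and $\epsilon\in\Z_2$, let $P_j(i,\epsilon)$ be the path $p_0p_1\dotsm p_{t-1}$, where
\[
p_r=\bigl(i,\ j+\pi_r,\ \epsilon+\sigma_j(1)+\dotsb+\sigma_j(r)\bigr).
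\]
The paths $P_j(i,0)$ and $P_j(i,1)$ partition the vertices of class $i$. We will use only their initial segments, on which
\begin{equation}\label{eq-initial}
p_0=(i,j,\epsilon),\qquad p_1=(i,j+1,\epsilon+1),\qquad p_r=(i,j+\pi_r,\epsilon)\ \text{ for } 2\leq r<t/2.
\end{equation}
The \emph{hubs} of these two paths are the vertices $(i+1,j,0)$ and $(i+1,j,1)$.

Let $G_j$ consist of the six paths $P_j(i,\epsilon)$, all edges joining a vertex of one of these paths to a hub of that path, and the three edges joining $(i,j,0)$ to $(i,j,1)$.

\begin{lemma}\label{lem-cover}
The union of $G_0,\dotsc,G_{t-1}$ is $K_{6t}$.
\end{lemma}
\begin{proof}
An edge between different classes joins some $(i,u,\delta)$ to some $(i+1,j,\epsilon)$, so it lies in $G_j$. An edge whose ends have the same class and the same position $j$ also lies in $G_j$.

Now fix a class and two distinct positions $u,v$, where $u-v\equiv\pm r\pmod t$ and $r\leq t/2$. Four edges of that class join these positions. Two of them preserve the sheet and two change it. If $r<t/2$, then the positions $u,v$ are joined by step $r$ of the two paths of one layer, and by step $t-r$ of the two paths of some layer. Exactly one of these two steps changes the sheet, so all four edges appear. If $r=t/2$, then the positions are joined by step $t/2$ in two layers whose indices differ by $t/2$, and again the sheet changes in exactly one of them.
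\end{proof}

\subsection{Two embeddings}\label{sec-block}

Within a fixed layer $G_j$, we write $a,a'$ for $(0,j,0),(0,j,1)$, and similarly $b,b'$ in class 1 and $c,c'$ in class 2. These six vertices induce a copy of $K_6$.

A \emph{strip} in an embedding is a path $u_0u_1\dotsm u_k$, together with two further vertices $h,h'$, such that
\[
[h,u_{r-1},u_r]\quad\text{and}\quad[h',u_r,u_{r-1}]
\]
are faces for all $1\leq r\leq k$. These $2k$ triangles form a disk bounded by the cycle $hu_0h'u_k$.

\begin{lemma}\label{lem-embed}
The graph $G_j$ has the following two embeddings. In both, each of the six paths forms a strip with its hubs.
\begin{enumerate}
\item[(a)] An embedding in the projective plane that has the faces $[a,b,c]$, $[a,b',c']$, $[a',b,c']$, and $[a',b',c]$.
\item[(b)] An embedding in the torus that has the face $[a,c',b,a',c,b']$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first embed the copy of $K_6$. Both embeddings use the six triangles
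\begin{equation}\label{eq-sockets}
[a,b',b],\quad[a',b,b'],\quad[b,c',c],\quad[b',c,c'],\quad[c,a',a],\quad[c',a,a'].
\end{equation}
For (a), add the four triangles in the statement. For (b), add $[a,b,c]$, $[a',b',c']$, and the hexagon in the statement. Every edge is then traversed twice, and in (b) it is traversed once in each direction.

In both cases, the corners at $a$ form the cycle $(b,b',c',a',c)$. The corners at $a'$ form the cycle $(b,b',c,a,c')$ in (a) and $(b,b',c',a,c)$ in (b). Both lists are invariant under the permutation $(a\,b\,c)(a'\,b'\,c')$, so there is a single cycle at every vertex. The lists have $10$ and $9$ faces, so they describe embeddings in the projective plane and the torus, respectively.

Each triangle in (\ref{eq-sockets}) consists of the first vertex $p_0$ of one of the paths and its hubs $h,h'$. For $r=1,\dotsc,t-1$ in turn, place $p_r$ in the triangle with vertices $p_{r-1},h,h'$. Doing this for all six paths embeds $G_j$ as required.
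\end{proof}

Placing a new vertex in the hexagon of (b), in every layer, covers $K_{6t+1}$ with $t$ toroidal graphs. Lemma \ref{lem-embed} thus recovers the known results for the torus and the projective plane when $t\geq 7$. This gives Corollary \ref{cor-color} for those two surfaces. For the projective plane, note that $H_t(N_1)=6t$ and that every subgraph of a union of $t$ layers has average degree less than $6t$.

\subsection{Handles and crosscaps}

Any one edge can be added to an embedding at the cost of a handle. The next lemma makes much better use of a handle. Its idea is to turn over the middle part of a strip, somewhat as in a Whitney flip.

\begin{lemma}\label{lem-reverse}
Suppose an embedding contains a strip $u_0\dotsm u_k$, $k\geq 5$, with hubs $h,h'$. After adding one handle inside the disk of the strip, we can redraw the interior of that disk so as to obtain either of the following:
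\begin{enumerate}
\item[(a)] two faces, each with vertex set $\{h,h',u_0,u_1,u_{k-1},u_k\}$;
\item[(b)] one face with vertex set $\{h,h',u_0,u_1,u_2,u_{k-2},u_{k-1},u_k\}$.
\end{enumerate}
The graph, and all faces outside the disk, are unchanged.
\end{lemma}
\begin{proof}
Replace the $2k$ triangles of the strip by the reversed triangles
\[
[h,u_r,u_{r-1}]\quad\text{and}\quad[h',u_{r-1},u_r]\qquad(2\leq r\leq k-1)
\]
and the two hexagons
\[
F_1=[h,u_0,u_1,h',u_k,u_{k-1}],\qquad F_2=[h,u_1,u_0,h',u_{k-1},u_k].
\]
The new walks traverse each interior edge of the disk once in each direction. They traverse the boundary cycle once, in the direction $h,u_0,h',u_k$, as the old triangles did. At each $u_r$, the same pairs of edges form corners as before. At each hub, the segment $u_0,u_1,\dotsc,u_{k-1},u_k$ of the rotation becomes $u_0,u_{k-1},\dotsc,u_1,u_k$, so the rotation is still a single cycle.

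The new faces therefore form a connected orientable surface with the same boundary as the disk. There are two fewer faces than before, so this surface is a disk with one handle. The faces $F_1$ and $F_2$ give (a).

For (b), delete the edges $h'u_1$ and $hu_{k-1}$. The first separates $F_1$ from $[h',u_1,u_2]$, and the second separates $F_1$ from $[h,u_{k-1},u_{k-2}]$. Hence $F_1$ grows to
\[
[h,u_0,u_1,u_2,h',u_k,u_{k-1},u_{k-2}].
\]
The two deleted edges are noncrossing chords of $F_2$, so they can be redrawn there.
\end{proof}

Strips on disjoint subpaths of $P_j(i,\epsilon)$, or on different paths, have disks with disjoint interiors. Lemma \ref{lem-reverse} can be applied to such strips independently.

\begin{lemma}\label{lem-crosscap}
Suppose the rotation at a vertex $u$ has the form $(\dotsc,p,q,\dotsc,q',p',\dotsc)$, and the corners $(p,q)$ and $(q',p')$ belong to different faces. Then these faces can be merged by adding one crosscap, without changing the boundary of any other face. If both are triangles, the merged face is $[u,p,q,u,p',q']$.

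In particular, two vertices with a common neighbor can be joined by an edge at the cost of one crosscap.
\end{lemma}
\begin{proof}
Add a crosscap next to $u$ and pass the consecutive edges $uq,\dotsc,uq'$ through it. This reverses their order at $u$. The corners $(p,q)$ and $(q',p')$ are replaced by $(p,q')$ and $(q,p')$, and all other corners remain. The two boundary walks are thereby joined into one, of the stated form.

For the last claim, let $y$ and $y'$ be neighbors of $u$, and choose corners at $u$ containing the edges $uy$ and $uy'$. Merge their faces if they are different. Then $y$ and $y'$ lie on a common face.
\end{proof}

\section{Surfaces of negative Euler characteristic}

In this section, $\chi(S)=-s<0$ and $t\geq 50(s+6)^2$. We add $s$ \emph{new} vertices to the layers of $K_{6t}$, whose own vertices we call \emph{old}. An edge of $K_{6t+s}$ is \emph{missing} if it does not yet belong to any layer. The plan is to leave only $O(s^2)$ edges missing while keeping a crosscap or a handle in reserve in a constant fraction of the layers. Layers are allowed to share edges.

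Positions are represented by the integers $0,\dotsc,t-1$. All path vertices $p_r$ used below satisfy $2\leq r\leq 6s+31<t/2$, so they are given by the last formula in (\ref{eq-initial}).

\subsection{Adding vertices in pairs}

\begin{lemma}\label{lem-pairs}
Let $0\leq L\leq s/2$, and start from either embedding in Lemma \ref{lem-embed}. Using $L$ handles in each layer, we can add $2L$ new vertices to the layers so that:
\begin{enumerate}
\item[(i)] at most $6s^2+74s$ edges between these vertices and the old vertices are missing;
\item[(ii)] in layer $j$, each of these vertices is adjacent to both hubs of the paths of class $j\bmod 3$;
\item[(iii)] only strips on vertices $p_r$ with $r\geq 36$ are altered.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=1,\dotsc,L$, we add a pair $x_\ell,y_\ell$ as follows. Put $d=6\ell+12$. In layer $j$, let $i=j\bmod 3$ and $\epsilon=\lfloor j/3\rfloor\bmod 2$. Apply Lemma \ref{lem-reverse}(a) to the subpath $p_{2d}\dotsm p_{2d+7}$ of $P_j(i,\epsilon)$, and place $x_\ell$ and $y_\ell$ in the two hexagons. The subpaths for different $\ell$ are disjoint. In layer $j$, both new vertices are adjacent to $(i+1,j,0)$, $(i+1,j,1)$, and the four vertices of class $i$ and sheet $\epsilon$ in positions
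\[
j-d,\qquad j+d+1,\qquad j-d-3,\qquad j+d+4.
\]
This gives (ii) and (iii).

For (i), consider an old vertex $(i,u,\delta)$, and recall that $3$ divides $d$.
\begin{itemize}
\item If $u\equiv i-1\pmod 3$, then it is joined to $x_\ell$ and $y_\ell$ as a hub in layer $u$.
\item If $u\equiv i\pmod 3$ and $u+d+3\leq t-1$, then layers $u+d$ and $u+d+3$ both use class $i$ and position $u$. They use opposite sheets, so one of them joins the vertex to $x_\ell$ and $y_\ell$.
\item If $u\equiv i+1\pmod 3$ and $u-d-4\geq 0$, then the same holds for layers $u-d-1$ and $u-d-4$.
\end{itemize}
For each position $u$, each of these congruences holds for exactly one class. So at most $2(d+3)+2(d+4)=24\ell+62$ old vertices are not joined to $x_\ell$ and $y_\ell$. The number of missing edges is at most
\[
2\sum_{\ell=1}^{L}(24\ell+62)=24L^2+148L\leq 6s^2+74s.\qedhere
\]
\end{proof}

In each of the two constructions below, the number of edges left missing will be at most
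\begin{equation}\label{eq-missing}
(6s^2+74s)+192+\binom{s}{2}\ \leq\ 7(s+6)^2\ \leq\ \lfloor t/7\rfloor.
\end{equation}

\subsection{Nonorientable surfaces}

\begin{lemma}\label{lem-non}
The graph $K_{6t+s}$ is the union of $t$ graphs embeddable in $N_{s+2}$.
\end{lemma}
\begin{proof}
If $s$ is even, start from the embeddings in Lemma \ref{lem-embed}(a) and apply Lemma \ref{lem-pairs} with $L=s/2$. If $s$ is odd, start from those in Lemma \ref{lem-embed}(b), place a new vertex $w$ in the hexagon of every layer, and apply Lemma \ref{lem-pairs} with $L=(s-1)/2$. The vertex $w$ is then joined to every old vertex.

In both cases there are $s$ new vertices, and every layer is embedded in a surface of Euler characteristic $1-s$. Adding one crosscap turns this surface into $N_{s+2}$.

Every missing edge has a new vertex as one end. Consider a layer $j$ with $j\equiv i\pmod 3$. In this layer, the vertex $(i+1,j,0)$ is adjacent to all the new vertices and to all the old vertices of class $i$. By Lemma \ref{lem-crosscap}, the extra crosscap in this layer can be used for any one missing edge that joins two new vertices, or that joins a new vertex to class $i$. For each $i$ there are at least $\lfloor t/3\rfloor$ such layers. By (\ref{eq-missing}), the missing edges can therefore be assigned to distinct suitable layers. In each remaining layer, add the crosscap inside a face.
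\end{proof}

\subsection{Orientable surfaces}

Here we cannot keep a crosscap in reserve, and keeping a whole handle in every layer would contradict (\ref{eq-euler}). Instead, we add one of the new vertices by Lemma \ref{lem-reverse}(b). Since it receives eight neighbors at a time, it can be left out of every seventh layer.

\begin{lemma}\label{lem-single}
A new vertex $z$ can be added, using one handle in each layer $j\not\equiv 6\pmod 7$ and none in the other layers, so that at most $192$ old vertices are not joined to $z$. Only strips on vertices $p_r$ with $5\leq r\leq 31$ are altered.
\end{lemma}
\begin{proof}
For a layer $j\not\equiv 6\pmod 7$, take the class $i$ and the number $d$ from the following table. The last row lists the residues modulo $7$ of $j-d$, $j+d$, and $j+d+1$.
\[
\begin{array}{c|cccccc}
j\bmod 7 & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
i & 0 & 0 & 1 & 1 & 2 & 2\\
d & 6 & 8 & 3 & 6 & 3 & 6\\
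\text{residues} & \{0,1,6\} & \{0,2,3\} & \{5,6\} & \{2,3,4\} & \{0,1\} & \{4,5,6\}
\end{array}
\]
Let $\epsilon=\lfloor j/7\rfloor\bmod 2$. Apply Lemma \ref{lem-reverse}(b) to the subpath $p_{2d-1}\dotsm p_{2d+15}$ of $P_j(i,\epsilon)$, and place $z$ in the octagon. Then $z$ is adjacent to $(i+1,j,0)$, $(i+1,j,1)$, and the six vertices of class $i$ and sheet $\epsilon$ in positions
\[
j-d,\quad j+d,\quad j+d+1,\qquad j-d-7,\quad j+d+7,\quad j+d+8.
\]

Consider an old vertex $(i,u,\delta)$ with $16\leq u\leq t-17$. It is joined to $z$ as a hub in layer $u$ if $u\bmod 7$ lies in $\{4,5\}$, $\{0,1\}$, or $\{2,3\}$, for $i=0$, $1$, or $2$, respectively.

Otherwise, $u\bmod 7$ appears in the last row of the table in a column of class $i$. Hence there is a layer $j$ of that column in which $u$ is one of the first three positions above. Then $u$ is one of the last three positions in layer $j+7$ or in layer $j-7$. Both layer indices are within $16$ of $u$, so both layers exist. They use the same class and opposite sheets, so one of them joins $(i,u,\delta)$ to $z$.

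Only the $6\cdot 32=192$ vertices in the other $32$ positions can fail to be joined to $z$.
\end{proof}

\begin{lemma}\label{lem-ori}
If $s=2g-2$ with $g\geq 2$, then $K_{6t+s}$ is the union of $t$ graphs embeddable in $S_g$.
\end{lemma}
\begin{proof}
Start from the toroidal embeddings in Lemma \ref{lem-embed}(b), and place a new vertex $w$ in the hexagon of every layer. Apply Lemma \ref{lem-pairs} with $L=g-2$, and apply Lemma \ref{lem-single}. The two lemmas alter disjoint strips. There are now $1+2(g-2)+1=s$ new vertices.

Layer $j$ is embedded in $S_g$ if $j\not\equiv 6\pmod 7$, and in $S_{g-1}$ otherwise. There are $\lfloor t/7\rfloor$ layers of the second kind. Draw $z$ as an isolated vertex in each of them. Each of these layers can then take any one missing edge on an additional handle, and by (\ref{eq-missing}) there are enough of them.
\end{proof}

Lemmas \ref{lem-non} and \ref{lem-ori} give the first statement of Theorem \ref{thm-main}. If $n\geq 301(s+6)^2$, then $t=\lceil (n-s)/6\rceil$ is at least $50(s+6)^2$ and $n\leq 6t+s$. Together with the lower bound in Section \ref{sec-lower}, this proves the theorem.

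\section{The Klein bottle}\label{sec-klein}

In the Klein bottle there is no room to repair missing edges afterward. We add the new vertex to every layer in the same way, and have each layer take over two edges from the next one.

\begin{proof}[Proof of Theorem \ref{thm-klein}]
By Section \ref{sec-lower}, it suffices to cover $K_{6t+1}$ for $t\geq 7$. Let $x$ be the new vertex, and start from the embedding of $G_j$ in Lemma \ref{lem-embed}(a). Write $a_r$ for the vertex $p_r$ on the path starting at $a$, and define $a'_r$, $b_r$, and $c'_r$ in the same way. By (\ref{eq-initial}),
\begin{align*}
a_1&=(0,j+1,1), & b_1&=(1,j+1,1), & c'_1&=(2,j+1,0),\\
a'_1&=(0,j+1,0), & a'_2&=(0,j-1,1), & a'_3&=(0,j+2,1).
\end{align*}
The rotation at $a$ has the form
\[
(\dotsc,\ b,\ a_1,\ b',\ c',\ c'_1,\ \dotsc).
\]
Perform the following four steps, which involve pairwise disjoint sets of faces of the original embedding.
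\begin{enumerate}
\item Delete the edge $aa_1$, and place $x$ in the resulting face $[a,b,a_1,b']$. Now $x$ takes the place of $a_1$ in the rotation at $a$.
\item Flip the edge $b'a'_2$, which lies between $[b',a'_1,a'_2]$ and $[b',a'_2,a'_3]$. The new edge is $a'_1a'_3$.
\item Flip the edge $bc'$, which lies between $[a',b,c']$ and $[b,b_1,c']$. The new edge is $a'b_1$.
\item Use Lemma \ref{lem-crosscap} at $a$ to merge the faces $[a,b,x]$ and $[a,c',c'_1]$. In the resulting face $[a,b,x,a,c'_1,c']$, draw the three noncrossing edges $bc'$, $xc'$, and $xc'_1$.
\end{enumerate}
The modified layer is embedded in a projective plane with one more crosscap, that is, in the Klein bottle.

Step 4 restores the edge $bc'$. So, among the old edges, layer $j$ has lost only
\[
aa_1=\{(0,j,0),(0,j+1,1)\}\quad\text{and}\quad b'a'_2=\{(1,j,1),(0,j-1,1)\},
\]
and it has gained
\[
a'_1a'_3=\{(0,j+1,0),(0,j+2,1)\}\quad\text{and}\quad b_1a'=\{(1,j+1,1),(0,j,1)\}.
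\]
The edges gained by layer $j$ are exactly those lost by layer $j+1$, with indices taken modulo $t$. Hence the modified layers still cover $K_{6t}$.

Finally, the neighbors of $x$ in layer $j$ are
\[
(0,j,0),\quad(0,j+1,1),\quad(1,j,0),\quad(1,j,1),\quad(2,j,1),\quad(2,j+1,0).
\]
Each combination of class and sheet occurs once in this list. As $j$ varies, $x$ is therefore joined to every old vertex.
\end{proof}

With Proposition \ref{prop-upper} and the remark after Lemma \ref{lem-embed}, this also completes the proof of Corollary \ref{cor-color}.

\section{Conclusion}

The thickness of $K_n$ is now known in each closed surface for all but finitely many $n$, and the generalized Earth--Moon problem is solved in each nonspherical surface for all but finitely many $t$. Our results leave the small cases open. In particular, Theorem \ref{thm-klein} does not treat $K_{6t+1}$ for $t\leq 6$, and Theorem \ref{thm-main} says nothing when $t$ is below its threshold. Nothing here bears on the Earth--Moon problem in the sphere.

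The constant in Theorem \ref{thm-main} is large mainly because each missing edge was given a whole handle or crosscap, although these can carry six and three edges, respectively. We expect that Euler's formula gives the true threshold.

\begin{conjecture}
With finitely many exceptions $(S,t)$, if $\chi(S)=-s<0$ and $6t\geq s(s-1)$, then $K_{6t+s}$ is the union of $t$ graphs embeddable in $S$.
\end{conjecture}

Below this range, $H_t(S)$ is smaller than $6t+s$, and the edges among the new vertices require a substantial share of the genus. Can Lemma \ref{lem-reverse} be combined with minimum genus embeddings of complete graphs to treat those cases?

\begin{thebibliography}{99}

\bibitem{AG} V. B. Alekseev and V. S. Gon\v{c}akov. The thickness of an arbitrary complete graph. \emph{Mat. Sbornik} 101 (1976), 212--230.

\bibitem{AW} I. Anderson and A. T. White. Current graphs and bi-embeddings. \emph{J. Graph Theory} 2 (1978), 231--239.

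\bibitem{Beineke} L. W. Beineke. Minimal decompositions of complete graphs into subgraphs with embeddability properties. \emph{Canad. J. Math.} 21 (1969), 992--1000.

\bibitem{BH} L. W. Beineke and F. Harary. The thickness of the complete graph. \emph{Canad. J. Math.} 17 (1965), 850--859.

\bibitem{CJ} S. Cabaniss and B. W. Jackson. Infinite families of bi-embeddings. \emph{Discrete Math.} 82 (1990), 127--141.

\bibitem{JR} B. Jackson and G. Ringel. Variations on Ringel's earth-moon problem. \emph{Discrete Math.} 211 (2000), 233--242.

\bibitem{MT} B. Mohar and C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{MOS} P. Mutzel, T. Odenthal, and M. Scharbrodt. The thickness of graphs: a survey. \emph{Graphs Combin.} 14 (1998), 59--73.

\bibitem{Ringel-1959} G. Ringel. \emph{F\"arbungsprobleme auf Fl\"achen und Graphen}. VEB Deutscher Verlag der Wissenschaften, 1959.

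\bibitem{Ringel-Torus} G. Ringel. Die toroidale Dicke des vollst\"andigen Graphen. \emph{Math. Z.} 87 (1965), 19--26.

\bibitem{Ringel-MCT} G. Ringel. \emph{Map Color Theorem}. Springer, 1974.

\bibitem{Sulanke} T. Sulanke. Biembeddings of $K_{13}$. Manuscript.

\bibitem{Sun-Bigenus} T. Sun. On the bigenus of the complete graphs. arXiv:2111.11671, 2021.

\bibitem{Sun-Kainen} T. Sun. On Kainen's conjectures on surface crossing numbers. arXiv:2405.06118, 2024.

\bibitem{Vasak} J. M. Vasak. \emph{The Thickness of the Complete Graphs}. Ph.D. thesis, University of Illinois at Urbana-Champaign, 1976.

\end{thebibliography}

\end{document}
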